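\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,esint}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\deltalip}{\delta^{\operatorname{Lip}}}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\partial}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Upper curvature bounds by averaging]{From isoperimetric inequalities to upper curvature bounds by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

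\begin{abstract}
A complete length space whose Dehn function does not exceed that of the model surface of curvature $\ka$ is CAT($\ka$). This is due to Lytchak and Wenger for proper spaces and to Stadler and Wenger in general. We give a short proof, which includes the quantitative local version. It uses no solution of the Plateau problem, no ultralimits and no theory of singular surfaces. Instead, we take a weak limit of the stretch factors of almost minimal Lipschitz discs and average the isoperimetric inequality which this limit inherits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This paper gives a short proof of the isoperimetric characterization of CAT($\ka$) spaces. For $\ka=0$ the characterization says that a complete length space is CAT(0) precisely when its loops can be filled by discs as cheaply as in the Euclidean plane.

To state it in general, let $\bar D$ be the closed unit disc. The \emph{Lipschitz Dehn function} of a metric space $X$ is
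\[\deltalip_X(r)=\sup_\ga\,\inf_u\,\Area(u),\]
where $\ga:S^1\to X$ runs through the Lipschitz curves of length at most $r$, $u:\bar D\to X$ runs through the Lipschitz extensions of $\ga$, and $\Area$ is the parametrized Hausdorff area. The model surface $M^2_\ka$ of curvature $\ka\in\R$ has diameter $D_\ka\in(0,\infty]$ and Dehn function $\delta_\ka$.

\begin{introthm}[Stadler--Wenger \cite{SW}]\label{thm_main}
Let $0<r_0\leq 2D_\ka$ and let $X$ be a complete length space with
\begin{equation}\label{eq_isop}
\deltalip_X(r)\leq\delta_\ka(r)\qquad\text{for } 0<r<r_0.
\end{equation}
Then the closed balls in $X$ of radius at most $r_0/4$ are convex and CAT($\ka$). If $r_0=2D_\ka$, then $X$ itself is CAT($\ka$).
\end{introthm}

Here a set is convex if it contains a geodesic between any two of its points. We also show that this geodesic is the only one in $X$ if the points have distance less than $r_0/2$. The circle of length $r_0$ shows that uniqueness can fail at distance $r_0/2$. Conversely, CAT($\ka$) spaces satisfy \eqref{eq_isop} by Reshetnyak's majorization theorem \cite{Res68}.

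For surfaces, the theorem goes back to Beckenbach and Rad\'o \cite{BR} and to Reshetnyak \cite{Res61}. Lytchak and Wenger \cite{LWcurv} characterized proper CAT($\ka$) spaces in this way. They solve the Plateau problem \cite{LWplateau}, turn the solution into a metric disc \cite{LWint}, and prove that this disc is CAT($\ka$). The control of its boundary alone takes half of \cite{LWcurv}. Stadler and Wenger removed properness by constructing minimal discs in ultralimits. The simplest proof known to us is that of Ikonen and Wenger \cite{IW}. They develop ultralimits of Sobolev maps, deduce that Dehn function bounds pass to ultralimits, and then apply the strategy of \cite{LWcurv}.

Our proof uses no result from these papers. It relies on metric differentiability of Lipschitz maps, uniformization of smooth discs, the Blaschke--Santal\'o inequality, and textbook analysis and comparison geometry. We do not treat the variants for Sobolev fillings and for sequences of spaces which are also proved in \cite{SW,IW}.

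\subsection{Smooth comparison discs}
The following statement replaces the minimal disc. Here $X$ need not be complete or a length space.

\begin{introthm}\label{thm_disc}
Let $X$ be a metric space which satisfies \eqref{eq_isop}, with $r_0\leq 2D_\ka$. Let $\ga:S^1\to X$ be an injective Lipschitz curve of length $l<r_0$, and let $x_1,\dots,x_k$ be points on $\ga$ in cyclic order. For every $\tau>0$ there are a smooth Riemannian disc $Z$ which is CAT($\ka$) and points $z_1,\dots,z_k\in\D Z$ in cyclic order such that
\[\ell(\D Z)\leq l+\tau\quad\text{and}\quad d_Z(z_i,z_j)\geq d(x_i,x_j)-\tau\ \text{ for all } i,j.\]
\end{introthm}

The case $k=4$ gives the four-point comparison in $X$, and with it Theorem~\ref{thm_main}.

\subsection{Motivation and strategy for Theorem~\ref{thm_disc}}
Suppose that $\ka=0$. Fill $\ga$ by Lipschitz discs $u_n$ which are closer and closer to being area minimizing and conformal. These maps need not converge, but their stretch factors $f_n$ have a weak limit $\rho$ in $L^2$. For subdiscs $\Om$, cutting and pasting gives
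\[\sqrt{4\pi}\,\|f_n\|_{L^2(\Om)}\leq\int_{\D\Om}f_n+o(1).\]
The left side is convex in $f_n$ and the right side is linear. So the inequality survives both weak limits and averaging.

We average twice. First we take for $\Om$ a round disc and average over translations. This shows that mollifications of $\rho$ define metrics of non-positive curvature. Then we let $\Om$ touch $S^1$ and average over rotations and dilations. This reduces the boundary problem to a function of one variable, and shows that some circles close to $S^1$ have $\rho$-length at most $l+o(1)$. The disc inside such a circle is $Z$. Since we need only one inequality between distances, we never have to identify $Z$ with a surface in $X$.

Several ingredients are borrowed. Testing the isoperimetric inequality on small circles, and smoothing by averages, come from \cite{BR}. The idea of applying this to conformally parametrized minimal discs is from \cite{LWcurv}. So is the insight that a boundary which is too short must be detected by curves running partly inside it, and we claim no novelty for our test curves. Non-Euclidean norms are excluded by their isoperimetric sets in \cite{Wen08,LWcurv}. Our covering argument is a variant which avoids the theorem of Burago and Ivanov \cite{BI}. Almost conformal minimizing sequences and the weak limit of their gradients appear in \cite{SW}. What we believe to be new is the use of $\rho$ alone in place of a minimal disc, and the boundary estimate by averaging.

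\subsection{Organization}
Section~\ref{sec_pre} contains standard material. The density $\rho$ is constructed in Section~\ref{sec_min}. Sections~\ref{sec_curv} and~\ref{sec_bdry} carry out the two averaging arguments, and Section~\ref{sec_main} deduces both theorems.

\section{Basics on comparison geometry and area}\label{sec_pre}

\subsection{Notation}
We write $B_t(z)$ for open discs in $\R^2=\mathbb C$, and put $B_t=B_t(0)$ and $D=B_1$. Lebesgue measure is denoted by $|\cdot|$, mean values by $\fint$, and length by $\ell$. On $[0,2D_\ka)$ the function $\delta_\ka$ is continuous and increasing, satisfies $\ka\delta_\ka<2\pi$, and has the inverse
\[L_\ka(A)=\sqrt{4\pi A-\ka A^2},\]
see \cite{Oss}. In particular, $\delta_\ka(r)=(1+o(1))\,r^2/4\pi$ as $r\to0$.

\subsection{CAT($\ka$) spaces}
CAT($\ka$) spaces are assumed complete. A triangle is \emph{thin} if it satisfies the CAT($\ka$) comparison. A quadruple $\bx=(x_1,\dots,x_4)$ has four sides $d(x_i,x_{i+1})$, with indices modulo $4$ and sum $\per(\bx)$, and two diagonals. A \emph{subembedding} of $\bx$ is a quadruple in $M^2_\ka$ with the same sides and with diagonals at least as long. We use the following facts from \cite[Part~II]{BH}.
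\begin{enumerate}
\item[(a)] Gluing two CAT($\ka$) spaces at a point gives a CAT($\ka$) space (11.1). In particular, finite trees are CAT($\ka$).
\item[(b)] In a CAT($\ka$) space, every quadruple of perimeter less than $2D_\ka$ has a subembedding (1.11).
\item[(c)] If a space is locally CAT($\ka$) and any two points are joined by a unique geodesic which depends continuously on them, then its completion is CAT($\ka$) (4.9 and 3.11).
\item[(d)] A compact geodesic space which is locally CAT($\ka$) and contains no isometrically embedded circle is CAT($\ka$) (4.16).
\item[(e)] A Riemannian surface of curvature at most $\ka$ is locally CAT($\ka$) (1A.6). A space which is CAT($\ka'$) for all $\ka'>\ka$ is CAT($\ka$) (1.12).
\end{enumerate}

The next lemma is the local form of the converse of (b), with the usual proof.

\begin{lem}\label{lem_four}
Let $X$ be a complete length space and $0<r_0\leq 2D_\ka$. If every quadruple of perimeter less than $r_0$ has a subembedding, then the conclusions of Theorem~\ref{thm_main} hold.
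\end{lem}

\begin{proof}
Let $d(x,y)<r_0/2$ and choose points $m_n$ within distance $\frac12d(x,y)+\frac1n$ of both $x$ and $y$. For large $n$ and $k$, in a subembedding of $(x,m_n,y,m_k)$ both $\bar m_n$ and $\bar m_k$ are close to the midpoint of $[\bar x\bar y]$. So $(m_n)$ is a Cauchy sequence. Hence $x$ and $y$ have a midpoint and, by iteration, are joined by a geodesic.

Let $pxy$ be a triangle of perimeter less than $r_0$ and let $m\in[xy]$. In a subembedding of $(p,x,m,y)$, the triangle inequality forces $d(\bar x,\bar y)=d(x,y)$. So $\bar p\bar x\bar y$ is the comparison triangle, $\bar m$ corresponds to $m$, and $d(p,m)\leq d(\bar p,\bar m)$. Applying this twice, as in \cite[II.1.7]{BH}, we see that all triangles of perimeter less than $r_0$ are thin. This settles the case $r_0=2D_\ka$. It also shows that geodesics shorter than $r_0/2$ are unique and depend continuously on their endpoints.

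Let $x,y$ lie in the closed ball $B$ of radius $R\leq r_0/4$ about $o$. If $d(x,y)=r_0/2$, then $[xo]\cup[oy]$ is a geodesic in $B$. Otherwise the triangle $oxy$ is thin, and $R\leq D_\ka/2$ gives $[xy]\subset B$. Thus $B$ is convex. In particular, closed balls of radius less than $r_0/6$ are CAT($\ka$). Now (c) applies to the open ball of radius $R$ about $o$, whose completion is $B$.
\end{proof}

\begin{lem}\label{lem_smooth}
Let $Z$ be a compact smooth Riemannian disc whose boundary has positive geodesic curvature. If its Gauss curvature $k$ satisfies $k\leq\ka$ and $\int_Z\max\{k,0\}<2\pi$, then $Z$ is CAT($\ka$).
\end{lem}

\begin{proof}
For $\ka'>\ka$, the disc $Z$ is a locally convex subset of a slightly larger surface of curvature at most $\ka'$. So $Z$ is locally CAT($\ka'$), and its shortest paths are Riemannian geodesics. By the Gauss--Bonnet theorem, a simple closed geodesic would enclose total curvature $2\pi$, so there is none. Now apply (d) and (e).
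\end{proof}

\subsection{Lipschitz discs and area}
Let $u:\bar D\to X$ be Lipschitz. By Kirchheim's theorem \cite{Kir}, for almost every $z$ there is a seminorm $\md u_z$, depending measurably on $z$, with $d(u(z+v),u(z))=\md u_z(v)+o(|v|)$. By definition,
\[\Area(u)=\int_D J(\md u_z)\,dz,\qquad J(s)=\frac{\pi}{|\{s\leq1\}|},\]
where $J(s)=0$ if $s$ is degenerate. Area is invariant under bilipschitz changes of parameter. The \emph{stretch factor} of $u$ is the Borel function
\[\lip u(z)=\limsup_{w\to z}\frac{d(u(w),u(z))}{|w-z|}.\]
Every rectifiable curve $c$ in $\bar D$ satisfies $\ell(u\circ c)\leq\int_c\lip u$. Almost everywhere we have $\lip u(z)=\max_{|v|=1}\md u_z(v)$, and hence $J(\md u_z)\leq\lip u(z)^2$.

We also use Ivanov's inscribed Riemannian Jacobian \cite{Iva},
\[J^+(s)=\inf\{J(p): p\geq s,\ p \text{ a Euclidean norm}\}.\]
It vanishes on degenerate seminorms, and $J\leq J^+\leq 2J$ by John's ellipsoid theorem.

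\begin{lem}\label{lem_norm}
For every $\eta>0$ there is $c>0$ such that every norm $s$ on $\R^2$ with $J^+(s)\geq(1+\eta)J(s)$ admits a convex body $K=-K$ whose perimeter with respect to $s$ satisfies
\[\frac1{4\pi}\,\ell_s(\D K)^2\leq(1-2c)\,J(s)\,|K|.\]
\end{lem}

\begin{proof}
Let $B=\{s\leq1\}$ and let $K$ be the polar body $B^\circ$ rotated by $\pi/2$. The $s$-norm of a unit tangent vector of $\D K$ equals the support function of $K$ at the corresponding normal. So $\ell_s(\D K)=2|K|$ and
\[\frac{\ell_s(\D K)^2}{4\pi J(s)|K|}=\frac{|B|\,|B^\circ|}{\pi^2}.\]
The Blaschke--Santal\'o inequality \cite[Theorem~2.3.3]{Tho} says that this ratio is less than $1$ unless $B$ is an ellipse. Both this ratio and $J^+/J$ are continuous and invariant under linear maps. By John's theorem, the norms modulo linear maps form a compact space. Its closed subset $\{J^+\geq(1+\eta)J\}$ contains no Euclidean norm, so the ratio is bounded away from $1$ there.
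\end{proof}

\section{Almost minimal discs}\label{sec_min}

In Sections~\ref{sec_min} to~\ref{sec_bdry} we fix $X$, $\ga$ and $l$ as in Theorem~\ref{thm_disc}. A \emph{cell} is a subset of $\bar D$ which is bilipschitz to $\bar D$. It is allowed to meet $S^1$.

\begin{prop}\label{prop_density}
There are Lipschitz maps $u_n:\bar D\to X$ and a non-negative Borel function $\rho\in L^2(D)$ with the following properties.
\begin{enumerate}
\item $u_n|_{S^1}=\ga\circ\theta_n$, where the $\theta_n$ are orientation preserving diffeomorphisms of $S^1$ which converge uniformly to a map $\theta$.
\item The functions $f_n=\lip u_n$ converge to $\rho$ weakly in $L^2(D)$, and $\int_D\rho^2\leq\delta_\ka(l)$.
\item Every cell $\Om$ satisfies
\begin{equation}\label{eq_cell}
L_\ka\Big(\int_\Om\rho^2\Big)\leq\liminf_{n\to\infty}\ell(u_n|_{\D\Om}).
\end{equation}
\end{enumerate}
\end{prop}

Call a Lipschitz map $u:\bar D\to X$ \emph{$\eps$-minimal} if its area exceeds that of any Lipschitz map with the same boundary values by at most $\eps$. If $\Om_1,\dots,\Om_m$ are disjoint cells with $\ell(u|_{\D\Om_i})<r_0$, then such a map satisfies
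\begin{equation}\label{eq_paste}
\sum_i\Area(u|_{\Om_i})\leq\sum_i\delta_\ka\big(\ell(u|_{\D\Om_i})\big)+\eps.
\end{equation}
Indeed, replace $u$ on each $\Om_i$ by a filling of $u|_{\D\Om_i}$ provided by \eqref{eq_isop}. The new map has the same boundary values. It is Lipschitz on each of finitely many closed sets which cover the convex set $\bar D$, and so it is Lipschitz.

We first show that almost minimal discs are almost Riemannian.

\begin{lem}\label{lem_riem}
Let $\eta$ and $c$ be as in Lemma~\ref{lem_norm}. If $u$ is $\eps$-minimal, then
\[\int_D J^+(\md u_z)\,dz\leq(1+\eta)\Area(u)+\eps/c.\]
\end{lem}

\begin{proof}
Let $E$ be the set of $z\in D$ with $J^+(\md u_z)>(1+\eta)J(\md u_z)$. Since $J^+\leq2J$, it suffices to show that $\Area(u|_E)\leq\eps/c$.

Let $z\in E$ be a Lebesgue point of $w\mapsto\md u_w\in C(S^1)$ and of $w\mapsto J(\md u_w)$. Then $s=\md u_z$ is a norm. Take $K$ from Lemma~\ref{lem_norm} and put $K_t=z+tK$. As $t\to0$,
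\[\Area(u|_{K_t})=(1+o(1))\,t^2J(s)|K|.\]
For almost every small $t$, the length $\ell(u|_{\D K_t})$ is the integral of $\md u$ along $\D K_t$. Polar coordinates adapted to $K$ therefore give
\[\int_0^T\big|\ell(u|_{\D K_t})-t\,\ell_s(\D K)\big|\,dt\leq C_K\int_{K_T}\|\md u_w-s\|_\infty\,dw=o(T^2).\]
So $\ell(u|_{\D K_t})=(1+o(1))\,t\,\ell_s(\D K)$ along some sequence $t\to0$. By the choice of $K$, there are arbitrarily small $t$ with
\[\delta_\ka\big(\ell(u|_{\D K_t})\big)\leq(1-c)\Area(u|_{K_t}).\]
Vitali's covering theorem applies to closed sets whose shape depends on the point but not on the scale \cite[IV.3]{Saks}. Hence countably many disjoint cells of this kind cover almost all of $E$. By \eqref{eq_paste}, any finitely many of them satisfy $c\sum_i\Area(u|_{\Om_i})\leq\eps$.
\end{proof}

Next comes the Lipschitz case of Morrey's $\eps$-conformality lemma, in the metric form due to Fitzi and Wenger \cite{FW}. We include the short proof.

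\begin{lem}\label{lem_morrey}
For every Lipschitz map $u:\bar D\to X$ and every $\eps>0$ there is an orientation preserving diffeomorphism $\Phi$ of $\bar D$ with
\[\int_D\lip(u\circ\Phi)^2\leq\int_DJ^+(\md u_z)\,dz+\eps.\]
\end{lem}

\begin{proof}
Choose a dense sequence $p_1,p_2,\dots$ of Euclidean norms with $p_1\geq\md u_z$ for almost all $z$. Among those of $p_1,\dots,p_N$ which dominate $\md u_z$, let $q_z$ be the first with least Jacobian. As $N\to\infty$, $J(q_z)$ decreases to $J^+(\md u_z)$. Fix $N$ with $\int_DJ(q_z)\,dz<\int_DJ^+(\md u_z)\,dz+\eps$.

Put $q_z=p_1$ outside $D$ and mollify the quadratic forms $q_z^2$. This gives smooth Riemannian metrics $G_j$ on $\bar D$, uniformly bounded above and below, which converge to $q^2$ almost everywhere. By uniformization \cite[Section~3.1]{Jost}, there are orientation preserving conformal diffeomorphisms $\Phi_j:\bar D\to(\bar D,G_j)$. Then
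\[\int_D\lip(u\circ\Phi_j)^2=\int_D\max_{v\neq0}\frac{\md u_z(v)^2}{G_j(v,v)}\,\sqrt{\det G_j}\,dz.\]
By dominated convergence, the limit of the right side is at most $\int_DJ(q_z)\,dz$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_density}]
Choose $\frac1n$-minimal extensions of $\ga$. Their areas are at most $\delta_\ka(l)+\frac1n$. By Lemmas~\ref{lem_riem} and~\ref{lem_morrey}, they have reparametrizations $u_n$, again $\frac1n$-minimal, with
\[\int_D\big(f_n^2-J(\md u_n)\big)\to0.\]
After composing with M\"obius transformations we may assume that all $\theta_n$ fix three given points. A subsequence of $(f_n)$ converges weakly to some $\rho$, and (2) holds. The integrand above is non-negative. So \eqref{eq_paste} and the bound on the total area give, for every cell $\Om$,
\[\int_\Om f_n^2\leq\Area(u_n|_\Om)+o(1)\leq\delta_\ka\big(\min\{l,\ell(u_n|_{\D\Om})\}\big)+o(1).\]
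Weak lower semicontinuity of the $L^2$-norm yields (3).

For (1) we use the Courant--Lebesgue argument. Let $a\in S^1$ and $0<\si<1$. By the Cauchy--Schwarz inequality there is $t\in(\si,\sqrt\si)$, depending on $n$, with
\[\ell\big(u_n|_{\bar D\cap\D B_t(a)}\big)^2\leq\frac{2\pi}{|\log\si|}\int_Df_n^2.\]
Since $\ga$ is injective, the endpoints of the arc $\theta_n(S^1\cap B_t(a))$ are close to each other when $\si$ is small, uniformly in $n$ and $a$. This arc contains at most one of the three fixed points, so it is short. Thus $(\theta_n)$ is equicontinuous, and a subsequence converges uniformly.
\end{proof}

\section{Curvature of the limit density}\label{sec_curv}

We now apply \eqref{eq_cell} to round discs. Let $A(z,t)=\int_{B_t(z)}\rho^2$. Integrate \eqref{eq_cell} over an interval of radii, and use Fatou's lemma and the weak convergence of $f_n$ on the resulting annulus. As the interval is arbitrary, we get
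\begin{equation}\label{eq_circle}
L_\ka(A(z,t))\leq\int_{\D B_t(z)}\rho
\end{equation}
for every $z\in D$ and almost every $t<1-|z|$.

\begin{lem}\label{lem_bounded}
The function $\rho$ is locally essentially bounded in $D$.
\end{lem}

\begin{proof}
By \eqref{eq_circle} and the Cauchy--Schwarz inequality, $A(4\pi-\ka A)\leq2\pi t\,\D_tA$. So $A/\big(t^2(4\pi-\ka A)\big)$ is non-decreasing in $t$. At a Lebesgue point $z$ of $\rho^2$ it tends to $\rho(z)^2/4$ as $t\to0$. Since $4\pi-\ka A>2\pi$, we obtain $\rho(z)^2\leq\frac2\pi\,\delta_\ka(l)\,(1-|z|)^{-2}$.
\end{proof}

\begin{prop}\label{prop_smooth}
For almost every $r\in(0,1)$ and every $\tau>0$ there is a smooth function $\la>0$ on $\bar B_r$ such that $Z=(\bar B_r,\la|dz|)$ has the following properties.
\begin{enumerate}
\item $Z$ is CAT($\ka$).
\item $\ell(\D Z)\leq\int_{\D B_r}\rho+\tau$.
\item If $\phi:D\to\R$ is locally Lipschitz and $|\nabla\phi|\leq\rho$ almost everywhere, then $d_Z(z,z')\geq|\phi(z)-\phi(z')|-\tau$ for all $z,z'\in Z$.
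\end{enumerate}
\end{prop}

\begin{proof}
Let $r$ be such that almost every point of $\D B_r$ is a Lebesgue point of $\rho$. Choose $r'\in(r,1)$ and $C$ with $\rho\leq C$ almost everywhere on $B_{r'}$. For $0<\eps<(r'-r)/2$, a subscript $\eps$ denotes convolution with a standard mollifier supported in $B_\eps$. For $\eta>0$ put $\mu=\rho_\eps+\eta$.

\smallskip
\emph{Step 1: Averaging.} We claim that
\begin{equation}\label{eq_laplace}
\mu\,\Delta\log\mu\geq-\ka\,(\rho^3)_\eps\qquad\text{on }\bar B_r.
\end{equation}
Let $q_t(z)=\big(\fint_{B_t(z)}\rho^2\big)^{1/2}$. For almost every $t<\eps$ and almost every $z\in B_{r+\eps}$, inequality \eqref{eq_circle} reads
\[\fint_{\D B_t(z)}\rho\geq q_t\sqrt{1-\ka t^2q_t^2/4}=q_t-\frac{\ka t^2}8\,q_t^3+O(t^4).\]
The error is uniform because $q_t\leq C$. Convolve this inequality with the mollifier. By Minkowski's integral inequality, $(q_t)_\eps(z)+\eta\geq\big(\fint_{B_t(z)}\mu^2\big)^{1/2}$. So for all $z\in\bar B_r$,
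\[\fint_{\D B_t(z)}\mu-\Big(\fint_{B_t(z)}\mu^2\Big)^{1/2}\geq-\frac{\ka t^2}8\,(q_t^3)_\eps(z)+O(t^4).\]
By Taylor's formula, the left side equals
\[\frac{t^2}4\Delta\mu-\frac{t^2}8\Big(\Delta\mu+\frac{|\nabla\mu|^2}\mu\Big)+o(t^2)=\frac{t^2}8\,\mu\,\Delta\log\mu+o(t^2).\]
As $t\to0$, we have $q_t\to\rho$ boundedly almost everywhere. This proves \eqref{eq_laplace}.

\smallskip
\emph{Step 2: A small correction.} Put $h=\ka\big((\rho^3)_\eps/\mu-\mu^2\big)$, so that $\Delta\log\mu+h\geq-\ka\mu^2$. As $\eps\to0$, the function $h$ converges boundedly almost everywhere to $\ka\big(\rho^3/(\rho+\eta)-(\rho+\eta)^2\big)$, which is uniformly $O(\eta)$. Let $\psi\in C^\infty(\bar B_r)$ solve $\Delta\psi=h$ with zero boundary values. By Green's formula, $\sup|\psi|$ is at most a constant times $\|h\|_{L^2(B_r)}$. Given $\si>0$, we may therefore choose first $\eta\leq\si$ and then $\eps\leq\si$ so small that
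\[|\psi|\leq\si,\qquad\ka\int_{B_r}\mu^2<2\pi,\qquad\int_{\D B_r}\mu\leq\int_{\D B_r}\rho+\si.\]
The second condition uses $\ka\int_D\rho^2<2\pi$, and the third uses the choice of $r$. For a large integer $N$ define
\[\la=e^w\mu,\qquad w=\psi+\si|z/r|^{2N}\pm2\si,\]
with the sign $+$ if $\ka\geq0$ and $-$ otherwise. Then $|w|\leq4\si$, $\ka w\geq0$ and $\Delta\log\la\geq-\ka\mu^2$.

The Gauss curvature $k=-\la^{-2}\Delta\log\la$ of $Z$ thus satisfies $k\la^2\leq\ka\mu^2$. Hence $k\leq\ka e^{-2w}\leq\ka$ and $\int_Z\max\{k,0\}<2\pi$. The geodesic curvature of $\D Z$ is $\la^{-1}(1/r+\D_\nu\log\la)$, where $\nu$ is the outer normal, and this is positive for large $N$. So (1) follows from Lemma~\ref{lem_smooth}. If $\si$ is small, then (2) holds as well.

Finally, a function $\phi$ as in (3) is $C$-Lipschitz on $B_{r'}$, and $|\nabla\phi_\eps|\leq\rho_\eps\leq e^{4\si}\la$ on $\bar B_r$. Therefore
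\[d_Z(z,z')\geq e^{-4\si}\big(|\phi(z)-\phi(z')|-2C\eps\big).\]
Since $|\phi(z)-\phi(z')|\leq2C$, this gives (3) for small $\si$.
\end{proof}

\section{Length near the boundary}\label{sec_bdry}

Weak convergence says nothing about $f_n$ on $S^1$, so a priori all circles near $S^1$ could be much longer than $\ga$. We exclude this by applying \eqref{eq_cell} to cells which meet $S^1$.

\begin{prop}\label{prop_bdry}
We have $\operatorname*{ess\,lim\,inf}\limits_{r\to1}\int_{\D B_r}\rho\leq l$.
\end{prop}

\begin{proof}
We parametrize $\bar D\setminus\{0\}$ by $e^{iw}$ with $\operatorname{Im}w\geq0$. Put $\hat\rho(w)=|e^{iw}|\,\rho(e^{iw})$ and
\[g(y)=\int_0^{2\pi}\hat\rho(x+iy)\,dx=\int_{|z|=e^{-y}}\rho.\]
Define $g_n$ in the same way from $f_n$. Then $g_n\to g$ weakly in $L^2(0,1)$.

\smallskip
\emph{Step 1: Averaging over rotations.} Let $K$ be the square $[0,1]^2$ or one of the cut discs
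\[K_\alpha=\{w:|w-i\cos\alpha|\leq1,\ \operatorname{Im}w\geq0\},\qquad0<\alpha<\pi/2.\]
Let $b$ be the length of its base $K\cap\R$, and let $\D^+K$ be the rest of its boundary. In integrals over $K$ and $\D^+K$ we write $y=\operatorname{Im}w$. We claim that for every $\beta\in(0,1)$ there is $t_0\in(0,\frac12)$ such that for almost all $t<t_0$,
\begin{equation}\label{eq_onedim}
\beta\sqrt{4\pi/|K|}\int_Kg(ty)\,dw\leq b\,l+\int_{\D^+K}g(ty)\,ds.
\end{equation}

Consider the cells $\Om_{x,t}=\exp(i(x+tK))$ for $x\in[0,2\pi]$. If $t$ is small, then $\int_{\Om_{x,t}}\rho^2$ is small uniformly in $x$. Using the formula for $L_\ka$ and then the Cauchy--Schwarz inequality, we get
\[L_\ka\Big(\int_{\Om_{x,t}}\rho^2\Big)\geq\beta\Big(4\pi\int_{\Om_{x,t}}\rho^2\Big)^{1/2}\geq t\beta\sqrt{4\pi/|K|}\int_K\hat\rho(x+tw)\,dw.\]
On the other hand, $u_n|_{S^1}$ has length $l$, and each point of $S^1$ lies in $\Om_{x,t}$ for a set of $x$ of measure $tb$. Hence
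\[\int_0^{2\pi}\ell(u_n|_{\D\Om_{x,t}})\,dx\leq tb\,l+t\int_{\D^+K}g_n(ty)\,ds.\]
Now divide \eqref{eq_cell} by $t$, integrate over $x\in[0,2\pi]$ and over $t$ in an interval $I\subset(0,t_0)$, and apply Fatou's lemma. For fixed $y>0$, the integrals $\int_Ig_n(ty)\,dt$ converge to $\int_Ig(ty)\,dt$. They are bounded by a constant times $y^{-1/2}$, which is integrable on $\D^+K$. By dominated convergence we obtain \eqref{eq_onedim} integrated over $I$. As $I$ is arbitrary, the claim follows.

\smallskip
\emph{Step 2: Squares give a rough bound.} Let $m(t)=\frac1t\int_0^tg$, so that $g=m+tm'$. Take the square for $K$ and choose $\beta<1$ with $\beta\sqrt{4\pi}=\frac72$. Then \eqref{eq_onedim} becomes $\frac72m\leq l+2m+g$, that is, $tm'\geq\frac12m-l$. So $(m-2l)/\sqrt t$ is non-decreasing for small $t$. Hence $m$ is bounded on $(0,1]$, say by $C$. The function $G(a)=\int_a^1g(t)\,\frac{dt}t$ therefore satisfies
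\begin{equation}\label{eq_log}
|G(a)-G(a')|=\Big|m(a')-m(a)+\int_a^{a'}m\,\frac{dt}t\Big|\leq C\Big(1+\Big|\log\frac a{a'}\Big|\Big)
\end{equation}
for $a,a'\in(0,1]$. Choose $a_j\to0$ such that $G(a_j)/|\log a_j|$ has a finite limit $M$. Since $M\geq\operatorname*{ess\,lim\,inf}_{y\to0}g(y)$, it remains to prove that $M\leq l$.

\smallskip
\emph{Step 3: Cut discs give the sharp bound.} We average \eqref{eq_onedim} over dilations. For $0<y\leq2$, estimate \eqref{eq_log} gives
\[\int_{a_j}^{t_0}g(ty)\,\frac{dt}t=G(a_jy)-G(t_0y)=G(a_j)+O(1+|\log y|),\]
uniformly in $j$. The error is integrable on $K$ and on $\D^+K$. Integrate \eqref{eq_onedim} against $dt/t$ over $(a_j,t_0)$ and divide by $|\log a_j|$. Letting $j\to\infty$ and then $\beta\to1$, we get
\[M\Big(\sqrt{4\pi|K|}-\ell(\D^+K)\Big)\leq b\,l.\]
For $K=K_\alpha$ we have $|K|=\pi-O(\alpha^3)$, $\ell(\D^+K)=2\pi-2\alpha$ and $b\leq2\alpha$. So $M\,(2\alpha-O(\alpha^3))\leq2\alpha\,l$, and $\alpha\to0$ yields $M\leq l$.
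\end{proof}

\section{Proofs of the main results}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{thm_disc}]
Take $u_n$, $\theta$ and $\rho$ from Proposition~\ref{prop_density}. The real functions $d(x_j,u_n(\cdot))$ have uniformly bounded boundary values, and their gradients are bounded by $f_n$. So along a subsequence they converge weakly in $W^{1,2}(D)$ to functions $\phi_j$. These satisfy $|\nabla\phi_j|\leq\rho$, since the inequalities $\D_v\,d(x_j,u_n)\leq f_n$ for unit vectors $v$ pass to weak limits. By Lemma~\ref{lem_bounded}, we may take $\phi_j$ locally Lipschitz. Its trace is $d(x_j,\ga\circ\theta)$, so for almost every $a\in S^1$,
\[\lim_{r\to1}\phi_j(ra)=d(x_j,\ga(\theta(a)))\qquad\text{for all }j.\]
The map $\theta$ is continuous, surjective and weakly monotone. Hence we can choose such points $a_1,\dots,a_k$ in cyclic order with $d(x_i,\ga(\theta(a_i)))<\tau/4$. For all $r$ close to $1$ we then have
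\[\phi_j(ra_i)-\phi_j(ra_j)\geq d(x_i,x_j)-\tau/2\qquad\text{for all }i,j.\]
By Proposition~\ref{prop_bdry}, one of these $r$ is admissible in Proposition~\ref{prop_smooth} and satisfies $\int_{\D B_r}\rho\leq l+\tau/2$. Let $Z$ be the disc which Proposition~\ref{prop_smooth} provides for $r$ and $\tau/2$, and put $z_i=ra_i$.
\end{proof}

Now let $X$ be as in Theorem~\ref{thm_main}. We have to pass from injective curves to arbitrary ones. For a quadruple $\bx$ in $X$, let $P(\bx)$ be the infimum of the perimeters of all quadruples $\bar\bx$ in CAT($\ka$) spaces which \emph{dominate} $\bx$, meaning that $d(\bar x_i,\bar x_j)\geq d(x_i,x_j)$ for all $i,j$. Attaching a segment of length $d(x_i,x_i')$ at each $\bar x_i$ and using (a), we see that
\begin{equation}\label{eq_whisker}
P(\bx')\leq P(\bx)+2\sum_id(x_i,x_i')
\end{equation}
for any other quadruple $\bx'$. As $P$ vanishes on constant quadruples, it is finite and continuous. The next lemma is a variant of the usual reduction to Jordan triangles \cite[Lemma~3.1]{LWcurv} which does not need geodesics.

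\begin{lem}\label{lem_loop}
If a loop $c$ of length less than $r_0$ passes through $x_1,\dots,x_4$ in this cyclic order, then $P(\bx)\leq\ell(c)$.
\end{lem}

\begin{proof}
If $c$ is injective, parametrize it with constant speed, apply Theorem~\ref{thm_disc}, and attach a segment of length $\tau/2$ at each $z_i$. The free ends dominate $\bx$ and have perimeter at most $\ell(c)+5\tau$. Let $\tau\to0$.

In general, suppose that $a=P(\bx)-\ell(c)>0$. Consider all loops $c'$ in the compact image of $c$, with four marked points $\bx'$ in cyclic order, such that $P(\bx')\geq\ell(c')+a$. By the Arzel\`a--Ascoli theorem and the continuity of $P$, there is a shortest one. We call it $(c,\bx)$ again and parametrize it by arclength. It is not constant, and by the first paragraph it is not injective. So it splits at a point $o$ into two loops of positive length, and we distribute the four marks accordingly.

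Suppose that one of the two loops carries at most one mark. Delete this loop and move its mark, if there is one, to $o$. By \eqref{eq_whisker}, $P$ drops by at most the deleted length. This contradicts minimality.

So each loop carries two marks, say $x_1,x_2$ and $x_3,x_4$. Embed the triples $\{o,x_1,x_2\}$ and $\{o,x_3,x_4\}$ isometrically in tripods, and glue the tripods at $o$. In the resulting tree the four marks dominate $\bx$ and have perimeter at most $\ell(c)$. This contradicts $a>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\bx$ be a quadruple with $\per(\bx)<r_0$. Since $X$ is a length space, Lemma~\ref{lem_loop} gives $P(\bx)\leq\per(\bx)$. So there are quadruples $\bar\bx^n$ in CAT($\ka$) spaces which dominate $\bx$ and whose perimeters tend to $\per(\bx)$. Each side of $\bar\bx^n$ is at least the corresponding side of $\bx$, and hence converges to it. By (b), the $\bar\bx^n$ have subembeddings for large $n$. After applying isometries of $M^2_\ka$, a subsequence of these converges, and the limit is a subembedding of $\bx$. Lemma~\ref{lem_four} completes the proof.
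\end{proof}

\end{document}
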